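\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{deff}{Definition}
\newtheorem{exa}{Example}
\newtheorem{theo}{Theorem}
\newtheorem{lemm}{Lemma}
\newtheorem{corr}{Corollary}
\newtheorem{rema}{Remark}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\rk}{\operatorname{rank}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\done}{\hfill$\Box$\medskip}
\newcommand{\heading}[2]{\par\vspace{1cm}\centerline{\Large #1}\nopagebreak
\vspace{0.2cm}\centerline{\Large #2}\nopagebreak\vspace{0.3cm}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\Large Diagonal Unitary Operators}
\centerline{and}
\centerline{\Large the Asymptotically Optimal Number of CNOT Gates}

\vspace{0.6cm}

{\bf Introduction}. Every unitary operator on $n$ qubits is a product of
one-qubit gates and CNOT gates \cite{Bar}, and the number of CNOT gates is the
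standard measure of the size of such a product. The usual methods of exact
synthesis are built from two closely related blocks, diagonal operators and
multiplexed (uniformly controlled) rotations \cite{MVBS,SBM}.

In 2003 Bullock and Markov \cite{BM} showed that $2^n-2$ CNOT gates suffice for
a diagonal operator on $n$ qubits. The same Gray code construction gives $2^n$
gates for a rotation with $n$ controls \cite{MVBS}. Shende and Markov \cite{SM}
proved that $2^n-2$ is the exact answer for $n=3$, even if work qubits are
allowed. For large $n$, however, the known lower bound comes from counting
parameters \cite{SMB}, and it is only about $2^n/4$. This gap of a factor of four
has remained open. The Gray code counts are still the ones used in the most
recent synthesis algorithms \cite{KWAK,KO}, and we know of no earlier upper
bound with leading constant below~1, with or without work qubits.

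In this work we close the gap. {\bf Every diagonal unitary operator on $n$
qubits, and every multiplexed rotation with $n$ controls, has an exact circuit
without work qubits containing $(1/4+o(1))2^n$ CNOT gates. The constant $1/4$
is best possible} (Theorem~\ref{main}).

The difficulty is that a CNOT gate carries four parameters only when the
rotations around it do not commute, whereas the whole circuit has to be exactly
diagonal. We store the angles in matrix elements of a noncommutative circuit
$W$ and turn them into exact phases by amplitude amplification. This needs three
consecutive calls $W,W^{-1},W$. The central step is a construction, valid in any
group, which provides these three calls at asymptotically the price of one. Its
closest predecessors are Uhlig's mass production of Boolean functions \cite{Uh}
and Kretschmer's version of it for diagonal operators \cite{Kr}.

\heading{Diagonal Operators and Multiplexed Rotations}{Parameter Count and Work Qubits}

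A {\bf circuit} is a product of arbitrary one-qubit unitary gates and CNOT gates
between arbitrary pairs of qubits. Its {\bf cost} is the number of CNOT gates.
It implements $U$ {\bf with $a$ work qubits} if it maps $\psi\otimes|0^a\rangle$
to $U\psi\otimes|0^a\rangle$ for all $\psi$. We write $X,Y,Z$ for the Pauli
matrices. The controlled-$Z$, Toffoli and controlled-swap gates cost at most
1, 6 and 8. Scalar products are linear in the second argument.

\begin{deff}
For a finite set $\Lambda$ and $\phi\in\R^\Lambda$, the
{\bf Multiplexed Rotation} $R(\phi)$ is the operator
$$R(\phi)=\sum_{x\in\Lambda}|x\rangle\langle x|\otimes e^{i\phi_xZ}$$
on $\C^\Lambda\otimes\C^2$. The last factor is the {\bf target}. If
$\Lambda=\{0,1\}^n$, we speak of $n$ {\bf controls}. Let $c_R(n)$ be the least
cost which suffices, without work qubits, for every multiplexed rotation with
$n$ controls. Let $c_D(n)$ be the same quantity for diagonal unitary operators
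on $n$ qubits. Put
$$\gamma=\limsup_{n\to\infty}c_R(n)/2^n .$$
\end{deff}

\begin{exa}\rm
We recall the Gray code construction in a form needed later. Take vectors
$h_s\in\R^\Lambda$, $s\in\{0,1\}^\nu$, and define $\phi$ on
$\Lambda\times\{0,1\}^\nu$ by $\phi_{\cdot,y}=\sum_s(-1)^{s\cdot y}h_s$.
Since $XR(h)X=R(-h)$, where $X$ acts on the target, we have
\begin{equation}\label{gray}
R(\phi)=\prod_s X^{s\cdot y}R(h_s)X^{s\cdot y}.
\end{equation}
Here $X^{s\cdot y}$ is a product of CNOT gates from the register $y$ to the
target. Let $s$ run through a cyclic Gray code starting from $0$. After
cancellation only $2^\nu$ of these CNOT gates remain.

If $\Lambda$ is a point, we get $c_R(\nu)\le2^\nu$. A diagonal operator on $n$
qubits is the product of a diagonal operator on $n-1$ qubits and a multiplexed
rotation with $n-1$ controls. Hence
\begin{equation}\label{diag}
c_D(n)\le\sum_{j=1}^{n-1}c_R(j)\le 2^n-2 .
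\end{equation}
\end{exa}

We shall use three known facts.

1. Every unit vector on $k$ qubits is obtained from $|0^k\rangle$ by a circuit
of cost $O(2^k)$ without work qubits \cite{SBM}.

2. Every unitary operator on $t$ qubits is a product of one diagonal operator
and $2(2^t-1)$ multiplexed rotations with $t-1$ controls, about the $y$ or $z$
axis. The pattern of targets and axes does not depend on the operator
(\cite{MVBS}; see also \cite{KWAK}). A change of axis needs only one-qubit
gates. Apply this to every block of a {\bf multiplexor}
$\sum_x|x\rangle\langle x|\otimes U_x$ with $n\ge0$ controls and $t$ targets.
Its cost without work qubits is then at most
\begin{equation}\label{mux}
2(2^t-1)\,c_R(n+t-1)+c_D(n+t)\le4^t2^n .
\end{equation}

3. The operators given by a fixed arrangement of $c$ CNOT gates on $n$ qubits
form a smooth image of $\R^{4c+3n+1}$ \cite{SMB}. The reason is that a
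$z$-rotation commutes with the control of a CNOT and an $x$-rotation with its
target, so only two Euler angles are needed on each outgoing wire.

There are finitely many arrangements for given $c$ and $n$, and smooth maps do
not increase Hausdorff dimension. So the third fact gives
\begin{equation}\label{lower}
c_D(n)\ge\frac{2^n-3n-1}{4},\qquad c_R(n)\ge\frac{2^n-3n-4}{4}.
\end{equation}

Our goal is to prove $\gamma\le1/4$. The first theorem shows that it is enough
to treat one value of $n$ and an arbitrarily small open set of angles, using as
many work qubits as we like.

\begin{theo}\label{remove}
Let $O\subset\R^{2^{n_0}}$ be nonempty and open. Suppose that every $R(\phi)$,
$\phi\in O$, can be implemented with $a$ work qubits at cost at most $c$. Then
$\gamma\le(c+1)/2^{n_0}$.
\end{theo}

Proof. We first pass to arbitrary angles, keeping the work qubits. Let $\phi$ be
any real function on $\{0,1\}^{n_0}\times\{0,1\}^\nu$. Fix an open Euclidean
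ball in $O$ with center $h$ and radius $\delta$. For each $y$ choose
$f_y\in[-\pi,\pi]^{2^{n_0}}$ with
$$f_y\equiv\phi_{\cdot,y}-\sum_s(-1)^{s\cdot y}h\pmod{2\pi},$$
and expand $f_y=\sum_s(-1)^{s\cdot y}\hat f_s$. By Parseval's identity,
$$\sum_s\|\hat f_s\|^2=2^{-\nu}\sum_y\|f_y\|^2\le\pi^22^{n_0}.$$
So $h_s=h+\hat f_s$ lies in $O$ for all but at most $\pi^22^{n_0}/\delta^2$
values of $s$. For each exceptional $s$ the operator $R(h_s)$ costs at most
$2^{n_0}$. Formula (\ref{gray}) now implements $R(\phi)$ with $a$ work qubits at
cost at most
\begin{equation}\label{step}
(c+1)2^\nu+K_1,
\end{equation}
where $K_1$ depends neither on $\nu$ nor on $\phi$. The qubits of $y$ occur in
this circuit only as controls of CNOT gates. Therefore the circuit is block
diagonal in $y$ for every state of the work qubits.

Now we remove the work qubits. Let $n=n_0+\nu+a+\kappa$, and divide the controls
into registers $x,y,\alpha,j$ of these four sizes. Let $\phi(x,y,\alpha,j)$ be
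arbitrary. Denote by $H_0$ the subspace $\alpha=0$. We shall build a circuit
which equals $R(\phi)$ on $H_0$ and the identity on $H_0^\perp$.

For $l\in\{0,1\}^\kappa$ let $C_l$ be the circuit just constructed for
$$R_l=R\bigl(-\tfrac12\phi(\cdot,\cdot,0,l)\bigr),$$
with the register $\alpha$ in the role of the work qubits. It does not touch the
register $j$. It acts as $R_l$ on $H_0$ and, being unitary, preserves
$H_0^\perp$. Let $\tau_l$ flip the target when $\alpha=0$ and $j=l$. Its cost is
bounded in terms of $a$ and $\kappa$. From $XR_lX=R_l^{-1}$ we get
$$\tau_lC_l\tau_l=C_lD_l ,$$
where $D_l$ equals $R_l^{-2}$ on the subspace $\alpha=0$, $j=l$, and equals the
identity on its orthogonal complement. Every $D_l$ commutes with every $C_{l'}$,
because both are diagonal on $H_0$ and $D_l=1$ on $H_0^\perp$. Taking all
products in the same order, we obtain
$$C^{-1}\prod_l\tau_lC_l\tau_l=\prod_lD_l,\qquad C=\prod_lC_l .$$
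The right side of the first equality is the operator we want. The operator
$C^{-1}$ is a multiplexor with controls $y$ and $n_0+a+1$ targets. By
(\ref{mux}) it costs at most $4^{n_0+a+1}2^\nu$, however large $\kappa$ is.

Each other value of $\alpha$ is treated in the same way, after conjugation by
$X$ gates. Multiplying the $2^a$ circuits and using (\ref{step}), we find
$$c_R(n)\le2^a\Bigl(2^\kappa\bigl((c+1)2^\nu+K_2\bigr)+4^{n_0+a+1}2^\nu\Bigr),$$
with $K_2$ independent of $\nu$. Divide by $2^n$ and let $\nu\to\infty$. This gives
$$\gamma\le(c+1)2^{-n_0}+4^{n_0+a+1}2^{-n_0-\kappa}.$$
It remains to let $\kappa\to\infty$. \done

\begin{rema}\rm
Using data qubits as work qubits on the subspace where they vanish is a known
idea (see \cite{KG} on conditionally clean ancillae). Here the action on the
complement is arbitrary. It is allowed to accumulate over $2^\kappa$ circuits
and is then undone once.
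\end{rema}

\heading{Families of Operators}{and Their Prices}

A {\bf family} is a map $\theta\mapsto U(\theta)$ from some set of parameters to
the unitary operators on a nonzero finite-dimensional Hilbert space $H$. An
operator or a subspace is {\bf fixed} if it does not depend on $\theta$. We
introduce a way of counting in which all fixed operators are free.

\begin{deff}
A family $g$ on $k\ge1$ qubits is {\bf Elementary of Weight} $c+16k$, where $c$
is an integer, if every $g(\theta)$ satisfies $g(\theta)|0^k\rangle=|0^k\rangle$
and has a circuit of cost at most $c$ without work qubits.

A {\bf Realization} of a family $U$ on $H$ consists of a fixed isometry $\iota$
from $H$ into a space of qubits and a product $F(\theta)$ such that
$$F(\theta)\,\iota=\iota\,U(\theta)\quad\mbox{for all }\theta .$$
Each factor of $F$ must be a fixed unitary operator or an elementary family
acting on some of the qubits. The {\bf Price} $\pr(U)$ is the least total weight
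of the elementary factors in a realization.
\end{deff}

\begin{lemm}\label{rules}
Prices have the following properties.

1. The price of every family on a space of dimension $D$ is at most a constant
$K(D)$. One may take $K(1)=16$.

2. The price does not increase under a substitution of parameters, restriction
to a fixed invariant subspace, or a fixed unitary equivalence.

3. $\pr(U'U)\le\pr(U')+\pr(U)$.

4. $\pr(U\otimes1)\le\pr(U)$ and $\pr(U\oplus1)\le\pr(U)$, for identity operators
of any finite dimension.
\end{lemm}

Proof. For 1, embed $H$ in the orthogonal complement of $|0^k\rangle$, where
$2^k>D$, extend $U$ by the identity, and use (\ref{mux}). For $D=1$ this gives a
one-qubit gate. For 2, compose $\iota$ with the inclusion or the equivalence,
and substitute the parameters in $F$.

For 3, add zero qubits so that both realizations use the same space. Choose a
fixed unitary $L$ with $L\iota=\iota'$. Then $L^{-1}F'LF\iota=\iota U'U$.

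The first inequality in 4 is obtained by adding idle qubits. For the second,
control every factor of $F$ by one new qubit. Fixed factors remain fixed. To
control an elementary factor $g$ we use Kitaev's device \cite{Ki}. If the
control is 1, swap the register of $g$ with a new register in the state
$|0^k\rangle$. Then apply $g$ to the new register unconditionally, and repeat
the controlled swap. Since $g$ fixes $|0^k\rangle$, the result is the controlled
$g$, and the new register returns to zero. The swaps are fixed operators. Thus
$\pr(U\oplus1_H)\le\pr(U)$. Finally, every $U\oplus1$ is a restriction of some
$(U\oplus1_H)\otimes1$. \done

The next theorem justifies this way of counting: the fixed operators can be
shared among many independent sets of angles.

\begin{theo}\label{batch}
Let $|\Lambda|=\lambda$, and let $O\subset\R^\Lambda$ be nonempty and open. If
the family $R(\phi)$, $\phi\in O$, has price at most $w$, then
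$\gamma\le(w+48)/\lambda$.
\end{theo}

Proof. Take a realization $\iota,F$ of total weight at most $w$, and identify
$\Lambda$ with $\{0,\ldots,\lambda-1\}$. For large $n$ put
$N=\lceil2^n/\lambda\rceil$. Write $x\in\{0,\ldots,2^n-1\}$ as $x=j\lambda+l$,
with $0\le j<N$ and $l\in\Lambda$. The functions
$$\phi_x=\phi^{(j)}_l,\qquad \phi^{(0)},\ldots,\phi^{(N-1)}\in O,$$
form a nonempty open subset of $\R^{2^n}$. We implement $R(\phi)$ for such
$\phi$ with work qubits.

First compute $j$ and $l$ reversibly, at cost polynomial in $n$. Next compute
$N$ flags, of which only the flag with number $j$ equals 1. For this, compute
the indicator of every possible binary prefix of $j$ from the indicator of the
preceding prefix. This takes at most $4N$ Toffoli gates.

Apply a fixed unitary operator which acts as $\iota$ on the register $l$ and the
target, using more work qubits. Then run through the factors of $F$. A fixed
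factor is applied once. An elementary factor $g$ on a $k$-qubit register is
replaced by $N$ steps, numbered by $j'=0,\ldots,N-1$. In step $j'$ we swap this
register with a zero register under the control of flag $j'$, apply
$g(\phi^{(j')})$ to the latter register, and repeat the controlled swap. For
$j'\ne j$ the step does nothing, and for $j'=j$ it applies $g(\phi^{(j)})$. A
step contains $2k$ controlled swaps, so its cost is at most the weight of $g$.

Now undo the embedding $\iota$. In total we have applied the diagonal operator
$R(\phi^{(j)})$ to the register $l$ and the target. Hence the flags and the
registers $j,l$ can be erased by reversing their computation.

The cost of the fixed factors does not depend on $n$. The whole cost is
therefore at most $N(w+48)+n^{O(1)}$. Apply Theorem~\ref{remove} and let
$n\to\infty$. \done

\heading{Noncommutative Products}{Three Calls for the Price of One}

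Consider a finite linearly ordered set of {\bf slots}, each carrying an element
$g_t$ of a group $G$. For a set $I$ of slots let $g[I]$ be the product of the
elements $g_t$, $t\in I$, with later slots on the left. We write $I<J$ if every
slot of $I$ precedes every slot of $J$.

\begin{exa}\rm
Take arbitrary $g_1,\ldots,g_E$ and add one slot with
$g_{E+1}=(g_E\cdots g_1)^{-1}$. For every $e\le E$ the first $e$ slots give an
element $V_e$, and the remaining slots give $V_e^{-1}$. So $E+1$ slots provide
two consecutive calls $V_e,V_e^{-1}$ to any one of $E$ independent elements. For
commutative groups this is the telescoping identity of Uhlig \cite{Uh}, used by
Kretschmer \cite{Kr}.
\end{exa}

We need three calls. In a commutative group this would be a question about
disjoint recovery sets, as for batch codes \cite{IKOS}. Here the factors cannot
be reordered or inverted, and the three sets must follow one another in time.

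\begin{theo}\label{words}
Let $m\ge2$ and $E=m^{m+1}$. There is an ordered set of slots, consisting of a
set $S$ of $E$ {\bf free} slots and of $2E/m$ {\bf spare} slots, and there are
subsets $I_e<J_e<K_e$, $e\in S$, with the following properties.

1. $J_e\subset S$, and the $E\times E$ incidence matrix of the sets $J_e$ is
invertible over $\R$.

2. For any group and any elements in the free slots, the spare slots can be
filled so that
$$g[I_e]=g[J_e]^{-1}=g[K_e]\quad\mbox{for all }e\in S .$$
\end{theo}

Proof. Consider words in an alphabet of $m$ letters with the dictionary order
$\prec$, in which a word precedes its extensions. Let $S$ be the set of pairs of
words $(u,v)$ with $|u|\ge1$ and $|u|+|v|=m$. It has $m\cdot m^m$ elements.
Order $S$ by the first word, breaking ties arbitrarily.

For every word $y$ of length $m$, and for every pair of possibly empty words
$(x,v)$ with $|x|+|v|=m-1$, put
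\begin{align*}
P_y&=\{(u',v')\in S:\ v'\mbox{ is a suffix of }y,\ \ u'\preceq y\},\\
Q_{x,v}&=\{(u',v')\in S:\ v'\mbox{ is a suffix of }v,\ \
x\mbox{ is a proper prefix of }u'\}.
\end{align*}
There are $m^m$ sets of each kind. For each $y$ add a spare slot before all of
$S$, and fill it with $g[P_y]^{-1}$. For each $(x,v)$ add a spare slot after all
of $S$, and fill it with $g[Q_{x,v}]^{-1}$.

Let $e=(u,v)\in S$. Put $y=uv$, and let $x$ be $u$ without its last letter.
Define
$$J_e=\{(u',v')\in S:\ v'\mbox{ is a suffix of }y,\ \ x\prec u'\preceq y\}.$$
This is a final segment of $P_y$. It is also an initial segment of $Q_{x,v}$.
Indeed, $x$ is a prefix of $y$. So for $u'\preceq y$ the condition $x\prec u'$
holds exactly when $x$ is a proper prefix of $u'$. In that case $|v'|\le|v|$,
and $v'$ is a suffix of $y$ exactly when it is a suffix of $v$. Thus
$J_e=\{(u',v')\in Q_{x,v}:u'\preceq y\}$.

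Let $I_e$ consist of the spare slot of $y$ and the set $P_y\setminus J_e$. Let
$K_e$ consist of the set $Q_{x,v}\setminus J_e$ and the spare slot of $(x,v)$.
Then $I_e<J_e<K_e$. From
$$g[P_y]=g[J_e]\,g[P_y\setminus J_e],\qquad
g[Q_{x,v}]=g[Q_{x,v}\setminus J_e]\,g[J_e]$$
we obtain
\begin{align*}
g[I_e]&=g[P_y\setminus J_e]\,g[P_y]^{-1}=g[J_e]^{-1},\\
g[K_e]&=g[Q_{x,v}]^{-1}g[Q_{x,v}\setminus J_e]=g[J_e]^{-1}.
\end{align*}

It remains to check invertibility. We have $e\in J_e$. Let $(u',v')$ be another
element of $J_e$. If $u'$ is not a prefix of $y$, then $u'v'\prec y$. If it is a
prefix, then $u'v'=y$ and $|u'|>|u|$. Arrange the pairs $(u,v)$ by the word
$uv$, and for equal words by decreasing $|u|$. In this arrangement the incidence
matrix is triangular with ones on the diagonal. \done

\begin{deff}
A {\bf Germ} in a Lie group $G$ is a smooth map $g$ from a neighborhood of $0$
in a Euclidean space to $G$, with $g(0)=1$. Its {\bf Tangent Space} $T(g)$ is
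the image of its differential at $0$. We put $\rk g=\dim T(g)$.
\end{deff}

We shrink the neighborhood whenever necessary. This does not increase prices.

\begin{corr}\label{three}
Let $\rho$ be a unitary representation of $G$ on $H$, let $g$ be a germ in $G$
with $\pr(\rho(g))\le w$, and let $\eta>0$. Then for some $E$ there is a germ
$V=(V_1,\ldots,V_E)$ in $G^E$ with $T(V)=T(g)^E$ and the following properties.

1. $\pr\bigl(\bigoplus_e\rho(V_e)\otimes\rho(V_e)\bigr)\le(w+\eta)E$.

2. Let $H'$ be any finite-dimensional Hilbert space, and put
$W_e=1\otimes\rho(V_e)$. For all families $A_e,B_e$ on $H'\otimes H$ with the
same parameters as $V$,
$$\pr\Bigl(\bigoplus_eW_eB_eW_e^{-1}A_eW_e\Bigr)
\le(w+\eta)E+\sum_e\bigl(\pr(A_e)+\pr(B_e)\bigr).$$
\end{corr}

Proof. Use Theorem~\ref{words} with $m$ so large that $2K(\dim H)/m\le\eta$. Put
$g_t=g(\theta_t)$ in the free slots, with independent parameters $\theta_t$, and
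let $V_e=g[J_e]^{-1}$. At the origin $dV_e=-\sum_{t\in J_e}dg_t$. Since the
incidence matrix is invertible, $T(V)=T(g)^E$.

The family $\rho(g_t)$ has price at most $w$ for a free slot and at most
$K(\dim H)$ for a spare slot. The sum of these prices is at most $(w+\eta)E$.

For 1, go through the slots in order. At slot $t$ apply $\rho(g_t)\otimes1$ in
the summands with $t\in I_e$, apply $1\otimes\rho(g_t)$ in the summands with
$t\in K_e$, and do nothing in the others. Unless it is the identity, this
operator has the form $(\rho(g_t)\otimes1)\oplus1$ up to a fixed equivalence. By
Lemma~\ref{rules} its price is at most $\pr(\rho(g_t))$, regardless of the number
of summands involved. The product over all slots is the required family.

For 2, at slot $t$ apply $1\otimes\rho(g_t)$ in the summands with
$t\in I_e\cup J_e\cup K_e$. In addition, apply $A_e$ in summand $e$ just after
the last slot of $I_e$, and $B_e$ just after the last slot of $J_e$. Since
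$I_e<J_e<K_e$, summand $e$ receives $W_e,A_e,W_e^{-1},B_e,W_e$ in this order.
The bound follows from Lemma~\ref{rules} as before. \done

\heading{Four Parameters per CNOT}{and Complex Conjugation}

We now construct the circuits which store the angles. For general unitary
operators, circuits with four independent parameters per CNOT were studied
numerically in \cite{WKK}. A much shorter explicit circuit is enough for us.

\begin{theo}\label{base}
For every $\varepsilon>0$ there are $d=2^k\ge16$ and a germ $g$ in $SU(d)$ with
$\pr(g)<(1/4+\varepsilon)\rk g$.
\end{theo}

Proof. Let $k\ge4$ be a power of two, and label $k$ qubits by the elements of a
vector space over the field with two elements. The edges of the complete graph
on the qubits split into $k-1$ perfect matchings, one for each $s\ne0$, formed
by the pairs $\{q,q+s\}$.

Run through all sets of these matchings in a cyclic Gray code, starting from the
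empty set. We get graphs $\Gamma_t$, $0\le t<2^{k-1}$. Let $\Delta_t$ be the
product of the controlled-$Z$ gates on the edges of $\Gamma_t$. Put
$$f(\theta)=\prod_t\Delta_t\Bigl(\,\bigotimes_q
e^{i(\theta_{tq}X+\theta'_{tq}Y)}\Bigr)\Delta_t ,$$
with the factors in the order of $t$. This is a germ in $SU(2^k)$. Cyclically
consecutive graphs differ by one matching, and $\Delta_0=1$. So the cost of $f$
is at most $2^{k-1}\cdot k/2=k2^k/4$.

The partial derivatives of $f$ at the origin are
$$iX_q\prod_{q'\in N_t(q)}Z_{q'},\qquad iY_q\prod_{q'\in N_t(q)}Z_{q'},$$
where $N_t(q)$ is the set of neighbors of $q$ in $\Gamma_t$. Every matching has
exactly one edge at $q$, so $N_t(q)$ determines $t$. Up to the factor $i$, we
have $k2^k$ distinct Pauli operators. They are linearly independent, and the
differential of $f$ at $0$ is injective.

We correct $f$ so that it fixes $|0\rangle=|0^k\rangle$. Let
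$v=f(\theta)|0\rangle$. For small $\theta$ put
$$\omega=\frac{\langle0|v\rangle}{|\langle0|v\rangle|},\qquad
u=\frac{v+\omega|0\rangle}{\|v+\omega|0\rangle\|},\qquad
h={\rm diag}(-\bar\omega,\omega,1,\ldots,1)\,(1-2uu^*).$$
Since $(1-2uu^*)v=-\omega|0\rangle$, we have $hv=|0\rangle$. Also $\det h=1$, and
$h=1$ at $\theta=0$. The reflection $1-2uu^*$ is a diagonal operator conjugated
by a circuit preparing $u$. Hence $h$ costs $O(2^k)$.

The germ $g=hf$ is therefore elementary of weight $k2^k/4+O(2^k)$. The operator
$h$ is a smooth function of $v$. On the kernel of $dv$, which has codimension at
most $2^{k+1}$, we have $dg=df$. So $\rk g\ge(k-2)2^k$. Take $k$ large. \done

To separate the argument of a matrix element from its modulus we shall also need
the complex conjugate operator. For $h\in SU(d)$, the cofactor formula identifies
$\bar h$, by a fixed equivalence, with the restriction of $h^{\otimes(d-1)}$ to
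the antisymmetric tensors. Miyazaki, Soeda and Murao \cite{MSM} used this to
conjugate an unknown gate. Corollary~\ref{three} lets us do so with almost no
increase in the price per parameter.

\begin{corr}\label{conj}
For every $\varepsilon>0$ there are $d$, $M$ and a germ $g=(g_1,\ldots,g_M)$ in
$SU(d)^M$ such that
$$\pr\Bigl(\bigoplus_{j=1}^M(g_j\oplus\bar g_j)\Bigr)<(1/4+\varepsilon)\rk g .$$
\end{corr}

Proof. Fix $d=2^k$ as in Theorem~\ref{base}. For a tuple of any length put
$$\rho_q(g)=\bigoplus_j(1\oplus g_j)^{\otimes q},$$
where $1$ is one-dimensional. Call $q$ good if some germ $g$ in some power of
$SU(d)$ satisfies $\pr(\rho_q(g))<(1/4+\varepsilon)\rk g$. By Theorem~\ref{base}
and Lemma~\ref{rules}, $q=1$ is good.

Let $q$ be good. Apply the first part of Corollary~\ref{three} to $\rho_q$, with
$w=\pr(\rho_q(g))$ and with $\eta$ so small that $w+\eta<(1/4+\varepsilon)\rk g$.
We obtain a germ $V$ in a larger power of $SU(d)$, of rank $E\rk g$. The family
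$\bigoplus_e\rho_q(V_e)\otimes\rho_q(V_e)$ restricts to $\rho_{2q}(V)$ on the
fixed subspace where the indices $j$ of the two factors agree. So $2q$ is good.

It follows that $q=d$ is good. Finally, $(1\oplus g_j)^{\otimes d}$ contains
$g_j\oplus g_j^{\otimes(d-1)}$, and hence $g_j\oplus\bar g_j$, on a fixed
invariant subspace. \done

\heading{Exact Amplification}{and the Leading Constant}

The next lemma is one round of amplitude amplification with adjusted phases
\cite{BHMT,Ho}. We include the calculation because we need to know the resulting
phase exactly.

\begin{lemm}\label{amp}
For every $\mu\in[1/2,1]$ there are complex numbers $z_1(\mu),z_2(\mu),z_3(\mu)$
of modulus one with the following property. Let $W$ be unitary, let $\psi$ be a
unit vector with $\langle\psi,W\psi\rangle=\mu e^{i\phi}$, and put
$P(z)=1+(z-1)\psi\psi^*$. Then
$$P(z_3)\,W\,P(z_2)\,W^{-1}P(z_1)\,W\psi=e^{i\phi}\psi .$$
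\end{lemm}

Proof. Choose $z_1$ on the unit circle with $|z_1-1|=1/\mu$, and put
$\zeta=(z_1-1)\mu$. Then $|\zeta|=1$. The unit vector $v=e^{i\phi}W^{-1}\psi$ has
the form $\mu\psi+\chi$ with $\chi\perp\psi$. We have
$$W^{-1}P(z_1)W\psi=\psi+\zeta v=(1+\zeta\mu)\psi+\zeta\chi .$$
This is a unit vector, so $|1+\zeta\mu|=\mu$. For $z_2=\zeta\mu/(1+\zeta\mu)$
the operator $P(z_2)$ maps it to $\zeta v$. Then $W$ gives
$\zeta e^{i\phi}\psi$. Take $z_3=\bar\zeta$. \done

The numbers $z_1,z_2,z_3$ depend on $\mu$, so they have a price. We shall arrange
that many independent phases share the same modulus $\mu$.

\begin{theo}\label{main}
As $n\to\infty$,
$$c_D(n)=\Bigl(\frac14+o(1)\Bigr)2^n,\qquad c_R(n)=\Bigl(\frac14+o(1)\Bigr)2^n .$$
\end{theo}

Proof. By (\ref{diag}) and (\ref{lower}) it is enough to show $\gamma\le1/4$. Fix
$\varepsilon>0$. Take the germ $g$ in $G=SU(d)^M$ from Corollary~\ref{conj}. Let
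$\rho(h)=\bigoplus_j(h_j\oplus\bar h_j)$, acting on a space $H$. Put $r=\rk g$
and $w=\pr(\rho(g))$, so that $w<(1/4+\varepsilon)r$.

{\bf Choice of matrix elements.} Consider the linear functionals
$$\xi\mapsto{\rm Im}\,\langle v,\xi_jv\rangle,\qquad
1\le j\le M,\quad v\in\C^d,\quad\|v\|=1,$$
on the Lie algebra of $G$. They separate its points, because a skew-Hermitian
matrix is determined by its quadratic form. Choose $r$ of them, given by pairs
$(j_p,v_p)$, $1\le p\le r$, which form a system of coordinates on $T(g)$.

Let $\psi_p^+\in H$ be the vector $v_p$ in the summand where $h_{j_p}$ acts. Let
$\psi_p^-$ be the vector $\bar v_p$ in the summand where $\bar h_{j_p}$ acts. For
$h$ close to $1$ we have
\begin{equation}\label{pm}
\langle\psi_p^\pm,\rho(h)\psi_p^\pm\rangle=\mu_p(h)\,e^{\pm i\alpha_p(h)},
\end{equation}
with smooth real functions satisfying $\mu_p(1)=1$ and $\alpha_p(1)=0$. The
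differentials of the $\alpha_p$ at $1$ are the chosen functionals.

{\bf Many phases with one modulus.} Let $b$ be a power of two, and let
$(\epsilon_{sl})$ be a $b\times b$ Hadamard matrix. It is invertible and has
entries $\pm1$. Take $b$ copies of $g$ with independent parameters. They form a
germ in $G^b$ with tangent space $T(g)^b$. In the representation
$$\tilde\rho(h^1,\ldots,h^b)=\rho(h^1)\otimes\cdots\otimes\rho(h^b)$$
its price is at most $bw$. Apply Corollary~\ref{three} with $\eta=1$. We get
elements $V_e=(V_e^1,\ldots,V_e^b)$, $1\le e\le E$, which together form a germ
with tangent space $T(g)^{bE}$.

For $1\le p\le r$, $1\le s\le b$ and $\sigma=\pm1$ put
$$\Psi_{ps\sigma}=\psi_p^{\sigma\epsilon_{s1}}\otimes\cdots\otimes
\psi_p^{\sigma\epsilon_{sb}}\in H^{\otimes b}.$$
By (\ref{pm}),
$\langle\Psi_{ps\sigma},\tilde\rho(V_e)\Psi_{ps\sigma}\rangle
=\mu_{ep}\,e^{i\sigma\phi_{eps}}$, where
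\begin{equation}\label{angles}
\mu_{ep}=\prod_{l=1}^b\mu_p(V_e^l),\qquad
\phi_{eps}=\sum_{l=1}^b\epsilon_{sl}\,\alpha_p(V_e^l).
\end{equation}
The modulus $\mu_{ep}$ does not depend on $s$ or $\sigma$. Shrink the
neighborhood of the origin so that all $\mu_{ep}\ge1/2$.

Let $\Lambda$ be the set of triples $(e,p,s)$, so $|\Lambda|=Erb$. The
differential at the origin of the map $\theta\mapsto\phi\in\R^\Lambda$ is onto.
Indeed, it is the composition of a surjection onto $T(g)^{bE}$, the coordinate
isomorphism $T(g)\to\R^r$ in every factor, and the Hadamard matrix. Hence the
image of this map contains a nonempty open set $O$.

{\bf Amplification.} Let $H'$ have the orthonormal basis $|p,s,\sigma\rangle$,
and put $W_e=1\otimes\tilde\rho(V_e)$. For given $p$ let $\Pi_p$ be the
orthogonal projection onto the span of the $2b$ vectors
$|p,s,\sigma\rangle\otimes\Psi_{ps\sigma}$. These projections are fixed and
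mutually orthogonal. Define
$$A_e=\prod_{p=1}^r\Bigl(1+\bigl(z_1(\mu_{ep})-1\bigr)\Pi_p\Bigr).$$
Define $B_e$ and $C_e$ in the same way with $z_2$ and $z_3$. Each factor has the
form $(z\otimes1)\oplus1$ for a one-dimensional family $z$. By Lemma~\ref{rules},
each of $A_e,B_e,C_e$ has price at most $16r$. The second part of
Corollary~\ref{three} and Lemma~\ref{rules} give
$$\pr(U)\le E(bw+1+48r),\qquad U=\bigoplus_eC_eW_eB_eW_e^{-1}A_eW_e .$$

All these operators preserve each subspace
$|p,s,\sigma\rangle\otimes H^{\otimes b}$. On it $A_e,B_e,C_e$ are the operators
$P(z_1),P(z_2),P(z_3)$ of Lemma~\ref{amp} for $\psi=\Psi_{ps\sigma}$. So $U$
multiplies the vector $|p,s,\sigma\rangle\otimes\Psi_{ps\sigma}$ of summand $e$
by exactly $e^{i\sigma\phi_{eps}}$. These vectors are fixed and orthonormal. The
restriction of $U$ to their span is the multiplexed rotation $R(\phi)$, with
$\sigma$ as the eigenvalue of $Z$ on the target.

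{\bf The count.} Choose a parameter $\theta$ for each $\phi\in O$. By
Lemma~\ref{rules}, the family $R(\phi)$, $\phi\in O$, has price at most
$E(bw+1+48r)$. Theorem~\ref{batch} gives
$$\gamma\le\frac{E(bw+1+48r)+48}{Erb}\le\frac14+\varepsilon+\frac{97}{b}.$$
Let $b\to\infty$ and then $\varepsilon\to0$. \done

\begin{corr}
For fixed $t$ and $n\to\infty$, the least cost which suffices without work qubits
for every multiplexor with $n$ controls and $t$ targets is $(1/4+o(1))4^t2^n$.
\end{corr}

Proof. For the upper bound substitute Theorem~\ref{main} in the left side of
(\ref{mux}). The multiplexors form a manifold of dimension $4^t2^n$, so the lower
bound follows as in (\ref{lower}). \done

For $t=1$ this is $(1+o(1))2^n$. The decomposition of Bergholm, Vartiainen,
M\"ott\"onen and Salomaa \cite{BVMS}, with its diagonal factor implemented by the
Gray code, costs $3\cdot2^n-3$.

\begin{corr}
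For every $n$, some multiplexed rotation with $n$ controls needs at least
$2^n/4-1$ CNOT gates even if any number of work qubits is allowed. Thus work
qubits do not change the leading constant for multiplexed rotations.
\end{corr}

Proof. Suppose that cost $c$ always suffices. Work qubits which meet no CNOT gate
contribute only a global phase and can be deleted, so $2c$ work qubits are
enough. Theorem~\ref{remove} and (\ref{lower}) give
$(c+1)/2^n\ge\gamma\ge1/4$. \done

\heading{Appendix: Two Remarks}{1. Parity Circuits. 2. The Error Term}

1. The Gray code circuits contain only CNOT gates and diagonal one-qubit gates.
Within this class, studied in \cite{AAM}, the leading constant 1 cannot be
improved. In such a circuit every wire carries a parity of the input bits, and
each CNOT creates at most one new parity. If the circuit has cost $c$ and
implements a diagonal operator, its phase function is a real linear combination
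of a constant and at most $n+c$ parities. There are finitely many sets of
parities, so almost every diagonal operator requires $c\ge2^n-n-1$. Comparing
this with Theorem~\ref{main}, we see that {\bf nondiagonal one-qubit gates reduce
the cost of almost every diagonal operator by a factor tending to four}.

2. Theorem~\ref{main} determines the leading term only. The proof applies
Theorem~\ref{words} repeatedly with rapidly growing values of $m$, and the number
of controls needed in Theorem~\ref{remove} exceeds the number of work qubits used
before. The resulting $o(1)$ tends to zero extremely slowly. We claim no
improvement at practical sizes. The size of the second term, and the least $n$
with $c_D(n)<2^n-2$, are not determined here.

\end{document}
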